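\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\CC{{\mathbb C}}
\def\aA{{\mathcal A}}
\def\bB{{\mathcal B}}
\def\veps{{\varepsilon}}
\def\Comp{{\rm Comp}}
\def\sDes{{\rm sDes}}
\def\ch{{\rm ch}}
\def\SYT{{\rm SYT}}
\def\wei{{\rm wt}}
\def\sm{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Fine sets for the hyperoctahedral group\\ and Newton's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Adin, Athanasiadis, Elizalde and Roichman determines when
a character of the hyperoctahedral group $B_n$ can be evaluated by a
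weighted count of signed descent sets. Its proof combines a formula
for the irreducible characters of $B_n$ with the evaluation of a
determinant of order $2 \cdot 3^{n-1}$. This paper gives a short proof
which needs neither. Both directions of the theorem follow at once
from the fact that the weights satisfy Newton's identity, and this is
checked by cancelling two terms. The character formula and the
determinant are recovered as corollaries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many characters of the symmetric group $\mathfrak{S}_n$ can be
evaluated by counting combinatorial objects with weights $0, \pm 1$
which depend on their descent sets. The model for such formulas is
Roichman's rule~\cite{Roi97}, in which the character is irreducible and
the objects are standard Young tableaux. Adin and
Roichman~\cite{AR15} called a set which computes a character in this
way \emph{fine}, and related this property to quasisymmetric
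functions.

Adin, Athanasiadis, Elizalde and Roichman~\cite{AAER17} carried the
theory over to the hyperoctahedral group $B_n$. According to their
main theorem \cite[Theorem~3.6]{AAER17}, being fine for a character
$\chi$ is the same as having the Frobenius characteristic of $\chi$ as
signed quasisymmetric generating function. Their proof has three
parts. A rule for the irreducible characters of $B_n$ is derived from
Roichman's rule; products of Schur functions are expanded over
standard Young bitableaux; and the matrix of all weights is shown to be
invertible. For the last part an auxiliary matrix is introduced, two
coupled block recursions are set up, and a one-parameter family of
determinants is evaluated.

We know of no simpler proof for $B_n$ in the literature. For
$\mathfrak{S}_n$, a second route is provided by Alexandersson and
Sulzgruber~\cite{AS21}. Using a bijective identity for permutations and
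the hook-length formula for forests, they expand the fundamental
quasisymmetric functions in the basis of quasisymmetric power sums.
This basis refines the ordinary power sums, by a theorem of Ballantine,
Daugherty, Hicks, Mason and Niese~\cite{BDHMN20}.

This paper proves the theorem for $B_n$ directly. Character values are
inner products with power sums, whereas coefficients of monomials are
inner products with complete homogeneous functions. Newton's identity
converts either list of numbers into the other. We check that the very
same identity converts the weights of a signed descent set into the
coefficients of its quasisymmetric function, and back. The theorem
follows, and the conversion never has to be carried out. Roichman's
rule, tableaux, determinants and quasisymmetric power sums play no
part. The only results quoted in the proof are the textbook formulas
(\ref{eq:newton}), (\ref{eq:coeff}) and (\ref{eq:value}), none of which
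involves descents.

The tools come from the theory of noncommutative symmetric functions.
The identity we need (Lemma~\ref{lem:newton}) is, for each sign, the
expansion of the noncommutative power sums of the first kind into hook
ribbons, due to Gelfand, Krob, Lascoux, Leclerc, Retakh and
Thibon~\cite[Section~3]{GKLLRT95}; it is proved here from scratch. The
algebra in which it is written is a model of the Mantaci--Reutenauer
algebra~\cite{MR95} with its outer product; see
\cite[Section~5]{NT04} and~\cite{BH08}. The idea of reading descent
distributions from inner products goes back to Gessel~\cite{Ge84}. The
contribution of this paper is to show that the whole theorem reduces to
that one identity.

The paper is organized in the following way. Section~\ref{sec:back}
collects notation and classical facts, Section~\ref{sec:main} states
the theorem and Section~\ref{sec:proof} proves it.
Section~\ref{sec:app} deduces the main ingredients of the original
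proof, and Section~\ref{sec:rem} comments on other groups.

\section{Background and notation}
\label{sec:back}

This section recalls the objects which appear in the theorem, with the
conventions of~\cite{AAER17}. General references are
\cite[Chapter~I]{Mac95} and \cite[Chapter~7]{StaEC2}. We fix a positive
integer $n$ and write $[a,b] = \{a, a+1, \dots, b\}$ and $[b] = [1,b]$.
The variables $x = (x_1, x_2, \dots)$ and $y = (y_1, y_2, \dots)$
commute. Each $x_i$ is given the sign $+$ and each $y_i$ the sign $-$.

\subsection{Signed compositions and signed sets}
\label{subsec:comp}

A \emph{signed composition} $\gamma$ of $n$ is a sequence of positive
integers $\gamma_1, \dots, \gamma_k$ with sum $n$, together with signs
$\delta_1, \dots, \delta_k \in \{+,-\}$. Negative parts are written
with a bar. The \emph{blocks} of $\gamma$ are the consecutive intervals
$I_1, \dots, I_k$ of sizes $\gamma_1, \dots, \gamma_k$ which partition
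$[n]$, and $S(\gamma)$ is the set of their largest elements. The signed
compositions of $n$ form the set $\Comp^B(n)$. Whenever elements
$a^+_m, a^-_m$ $(m \ge 1)$ of an algebra are given, we set
\[ a_\gamma \ := \ a^{\delta_1}_{\gamma_1} a^{\delta_2}_{\gamma_2}
   \cdots a^{\delta_k}_{\gamma_k}. \]

A \emph{signed set} of size $n$ is a pair $\sigma = (S, \veps)$, where
$n \in S \subseteq [n]$ and the \emph{sign vector} $\veps \in
\{+,-\}^n$ satisfies $\veps_j = \veps_{j+1}$ for all $j \in [n] \sm S$.
(In~\cite{AAER17} one records the signs on $S$, which determine the
others.) These pairs form the set $\Sigma^B(n)$. They correspond
bijectively to signed compositions: take $S = S(\gamma)$ and let
$\veps$ equal $\delta_i$ on $I_i$.

The \emph{restriction} of $\sigma$ to a nonempty interval $I = [a+1,b]
\subseteq [n]$ is the signed set $\sigma|_I \in \Sigma^B(b-a)$ with
underlying set $\{s-a : s \in S \cap I\} \cup \{b-a\}$ and sign vector
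$(\veps_{a+1}, \dots, \veps_b)$.

\subsection{Quasisymmetric functions}
\label{subsec:quasi}

Poirier's function~\cite{Poi98} attached to $\sigma = (S, \veps) \in
\Sigma^B(n)$, in the form used in \cite[Section~2.4]{AAER17}, is
$F_\sigma(x,y) = \sum z_1 z_2 \cdots z_n$. Here $z_j$ is the variable
of sign $\veps_j$ and subscript $i_j$, and the sum is over all $i_1 \le
\cdots \le i_n$ such that $i_j < i_{j+1}$ whenever $j \in S \sm \{n\}$
and $(\veps_j, \veps_{j+1}) \ne (-,+)$.

Order the variables by $y_1 < x_1 < y_2 < x_2 < \cdots$. Then $y_a <
x_b$ means $a \le b$, while $x_a < y_b$ means $a < b$. Since the sign
can change only at an element of $S$, the definition becomes
\begin{equation} \label{eq:F}
  F_\sigma(x,y) \ = \sum_{\substack{z_1 \le \cdots \le z_n, \ \
  {\rm sign}(z_j) = \veps_j \\ j \in S \sm \{n\} \ \Rightarrow \
  z_j < z_{j+1}}} z_1 z_2 \cdots z_n.
\end{equation}

A monomial of degree $n$ has a unique expression $u_1^{\gamma_1} \cdots
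u_k^{\gamma_k}$ with variables $u_1 < \cdots < u_k$ and positive
exponents. Its \emph{type} is the signed composition whose $i$th part
is $\gamma_i$, with the sign of $u_i$. Every $\gamma \in \Comp^B(n)$ is
the type of some monomial, as one sees by choosing $u_i \in \{x_i,
y_i\}$.

\subsection{Characters and symmetric functions}
\label{subsec:char}

Let $\Lambda = \Lambda(x) \otimes \Lambda(y)$ be the $\CC$-algebra of
functions symmetric in $x$ and in $y$ separately, with the bilinear
form $\langle \cdot , \cdot \rangle$ which makes the products
$s_\lambda(x) s_\mu(y)$ of Schur functions orthonormal. In terms of
complete homogeneous functions and power sums, set
\[ h^+_m = h_m(x), \quad h^-_m = h_m(y), \qquad
   \psi^+_m = p_m(x), \quad \psi^-_m = p_m(y), \qquad
   p^\pm_m = \psi^+_m \pm \psi^-_m. \]
Newton's identity \cite[I.(2.11)]{Mac95} states, with $h^\pm_0 = 1$,
that
\begin{equation} \label{eq:newton}
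  m \, h^\eta_m \ = \ \sum_{j=0}^{m-1} h^\eta_j \, \psi^\eta_{m-j}
  \qquad (m \ge 1, \ \eta \in \{+,-\}).
\end{equation}
The complete homogeneous and monomial bases are dual
\cite[I.(4.5)]{Mac95}. Hence, for $g \in \Lambda$,
\begin{equation} \label{eq:coeff}
  \langle g, h_\gamma \rangle \ = \
  \text{the coefficient in $g$ of any monomial of type $\gamma$}.
\end{equation}

An element $w \in B_n$ has \emph{cycle type} $\gamma$ if the lengths
and signs of its cycles, in some order, are those of the parts of
$\gamma$. In that case we write $p_w = p_\gamma$ and, for a class
function $\chi$, $\chi(\gamma) = \chi(w)$. The \emph{Frobenius
characteristic} of $\chi$ is
\[ \ch(\chi) \ = \ \frac{1}{2^n n!} \sum_{w \in B_n} \chi(w) \, p_w. \]
The irreducible characters satisfy $\ch(\chi^{\lambda,\mu}) =
s_\lambda(x) s_\mu(y)$ and the classical Frobenius formula $p_\gamma =
\sum_{\lambda,\mu} \chi^{\lambda,\mu}(\gamma) s_\lambda(x) s_\mu(y)$;
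see \cite[Chapter~I, Appendix~B]{Mac95}. By linearity, every class
function satisfies
\begin{equation} \label{eq:value}
  \langle \ch(\chi), p_\gamma \rangle \ = \ \chi(\gamma)
  \qquad (\gamma \in \Comp^B(n)).
\end{equation}

\section{Main result: The characterization of fine sets}
\label{sec:main}

This section gives the definition of a fine set and the statement to be
proved.

\begin{definition}[{\cite[Definitions~3.4 and~3.5]{AAER17}}]
\label{def:fine}
Let $\gamma \in \Comp^B(n)$ and $\sigma = (S, \veps) \in \Sigma^B(n)$.
Suppose that, for each block $[a,b]$ of $\gamma$, the vector $\veps$ is
constant on $[a,b]$ and $S \cap [a,b-1]$ is a (possibly empty) initial
segment of $[a,b-1]$. The \emph{weight} of $\sigma$ is then
\[ \wei_\gamma(\sigma) \ = \ (-1)^{|S \sm S(\gamma)| +
   n_\gamma(\sigma)}, \]
where $n_\gamma(\sigma)$ counts the blocks which are negative both for
$\gamma$ and for $\veps$. In all other cases $\wei_\gamma(\sigma) = 0$.

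A finite set $\bB$ with a map $\sDes: \bB \to \Sigma^B(n)$ is
\emph{fine} for $\chi$ if
\[ \chi(\gamma) \ = \ \sum_{b \in \bB} \wei_\gamma(\sDes(b))
   \qquad \text{for all } \gamma \in \Comp^B(n). \]
\end{definition}

\begin{theorem}[{\cite[Theorem~3.6]{AAER17}}] \label{thm:main}
For any character (or class function) $\chi$ of $B_n$ and any finite
set $\bB$ with a map $\sDes: \bB \to \Sigma^B(n)$, the following
conditions are equivalent:
\begin{enumerate}[(i)]
\item $\bB$ is fine for $\chi$;
\item $\ch(\chi) = \sum_{b \in \bB} F_{\sDes(b)}(x,y)$.
\end{enumerate}
When they hold, $\chi$ determines the number of $b \in \bB$ with
$\sDes(b) = \sigma$, for every $\sigma \in \Sigma^B(n)$.
\end{theorem}

\section{Proofs}
\label{sec:proof}

This section defines counterparts $H, \Psi, P$ of the symmetric
functions $h, \psi, p$, verifies Newton's identity for them and deduces
Theorem~\ref{thm:main}.

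\subsection{Newton's identity for weights}
\label{subsec:newton}

For $m \ge 1$ let $\aA_m$ be the space of all functions $\Sigma^B(m)
\to \CC$, and let $\aA_0 = \CC$. Multiply $f \in \aA_l$ and $f' \in
\aA_m$ $(l, m \ge 1)$ by cutting the argument in two:
\[ (ff')(\sigma) \ = \ f(\sigma|_{[1,l]}) \, f'(\sigma|_{[l+1,l+m]})
   \qquad (\sigma \in \Sigma^B(l+m)). \]
A product of three factors, bracketed in either way, cuts the argument
into the same three pieces. Thus $\aA = \bigoplus_{m \ge 0} \aA_m$ is
an associative algebra, in which $\aA_0$ acts by scalars.

For $0 \le d \le m-1$, call $([d] \cup \{m\}, (\eta, \dots, \eta)) \in
\Sigma^B(m)$ the \emph{hook} of height $d$ and sign $\eta$. Define
elements of $\aA_m$ as follows:
\begin{itemize}
\item $H^\eta_m$ is $1$ on the hook of height $0$ and sign $\eta$, and
is zero elsewhere;
\item $\Psi^\eta_m$ is $(-1)^d$ on the hook of height $d$ and sign
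$\eta$, for each $d$, and is zero elsewhere;
\item $P^\pm_m = \Psi^+_m \pm \Psi^-_m$.
\end{itemize}
We also set $H^\pm_0 = 1$. The first lemma just restates the
definitions.

\begin{lemma} \label{lem:dict}
Let $\gamma \in \Comp^B(n)$ and $\sigma = (S, \veps) \in \Sigma^B(n)$.
Then:
\begin{enumerate}[(a)]
\item $P_\gamma(\sigma) = \wei_\gamma(\sigma)$;
\item $H_\gamma(\sigma)$ is the coefficient in $F_\sigma$ of any
monomial of type $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sides vanish unless the restriction of $\sigma$ to each block
$I_i$ is a hook. In that case, let $d_i$ be its height, so that $\sum
d_i = |S \sm S(\gamma)|$. The $i$th factor of $P_\gamma(\sigma)$ is
$(-1)^{d_i}$, with an extra minus sign exactly when $\delta_i$ and the
hook are both negative.

(b) By the definition of $H_\gamma$ and by (\ref{eq:F}), both numbers
are $1$ if $S \subseteq S(\gamma)$ and $\veps$ equals $\delta_i$ on
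$I_i$ for every $i$, and both are $0$ otherwise.
\end{proof}

The second lemma contains the only computation in the proof.

\begin{lemma}[{cf.\ \cite[Section~3]{GKLLRT95}}] \label{lem:newton}
For $m \ge 1$ and $\eta \in \{+,-\}$,
\[ m \, H^\eta_m \ = \ \sum_{j=0}^{m-1} H^\eta_j \, \Psi^\eta_{m-j}. \]
\end{lemma}
\begin{proof}
Evaluate at $\sigma = (S, \veps) \in \Sigma^B(m)$ and let $t_j$ be the
value of the $j$th summand. All terms on both sides vanish unless
$\veps = (\eta, \dots, \eta)$, so we assume this. If $S = \{m\}$, then
every $t_j$ is $1$ and both sides equal $m$.

Otherwise $s := \min S$ is less than $m$ and the left-hand side is $0$.
The first factor of $t_j$ is $1$ for $j \le s$ and $0$ for $j > s$. The
second factor is $0$ for $j < s-1$, since $S \cap [j+1,m-1]$ then
contains $s$ but not $j+1$. Only $t_{s-1}$ and $t_s$ remain. As $s \in
S$, the restriction $\sigma|_{[s,m]}$ is a hook if and only if
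$\sigma|_{[s+1,m]}$ is one, and its height is then greater by one.
Hence $t_{s-1} + t_s = 0$.
\end{proof}

\subsection{Proof of the theorem}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the algebra $\aA \times \Lambda$, with componentwise operations,
consider the pairs
\[ \mathbf{h}^\eta_m = (H^\eta_m, h^\eta_m), \qquad
   \boldsymbol{\psi}^\eta_m = (\Psi^\eta_m, \psi^\eta_m), \qquad
   \mathbf{p}^\eta_m = (P^\eta_m, p^\eta_m). \]
Lemma~\ref{lem:newton} and (\ref{eq:newton}) give
\begin{equation} \label{eq:pairs}
  m \, \mathbf{h}^\eta_m - \boldsymbol{\psi}^\eta_m \ = \
  \sum_{j=1}^{m-1} \mathbf{h}^\eta_j \, \boldsymbol{\psi}^\eta_{m-j}.
\end{equation}
By induction on $m$, each of the families $\{\mathbf{h}^\pm_m\}$ and
$\{\boldsymbol{\psi}^\pm_m\}$ lies in the subalgebra generated by the
other. Since $\mathbf{p}^\pm_m = \boldsymbol{\psi}^+_m \pm
\boldsymbol{\psi}^-_m$, the family $\{\mathbf{p}^\pm_m\}$ generates the
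same subalgebra. All these generators are homogeneous. Taking the part
of degree $n$, we find that
\begin{equation} \label{eq:span}
  {\rm span} \, \{ (P_\gamma, p_\gamma) : \gamma \in \Comp^B(n) \}
  \ = \
  {\rm span} \, \{ (H_\gamma, h_\gamma) : \gamma \in \Comp^B(n) \}.
\end{equation}
On this space consider the linear functional
\[ \varphi(f,g) \ = \ \sum_{b \in \bB} f(\sDes(b)) \, - \,
   \langle \ch(\chi), g \rangle. \]
By Lemma~\ref{lem:dict}~(a) and (\ref{eq:value}), condition (i) says
that $\varphi$ vanishes on every $(P_\gamma, p_\gamma)$. By
Lemma~\ref{lem:dict}~(b) and (\ref{eq:coeff}), condition (ii) says that
$\varphi$ vanishes on every $(H_\gamma, h_\gamma)$. Thus each of them
says that $\varphi = 0$.

For the last assertion, let $\gamma$ correspond to the signed set $(S,
\veps)$. The equation $\varphi(H_\gamma, h_\gamma) = 0$ reads
\[ \langle \ch(\chi), h_\gamma \rangle \ = \ \sum_{T \subseteq S}
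   |\{ b \in \bB : \sDes(b) = (T, \veps) \}|. \]
By induction on $|S|$, the term with $T = S$ is determined by $\chi$.
\end{proof}

\begin{example}
Let $n = 2$ and $\gamma = (\bar{2})$. Equation~(\ref{eq:pairs}) yields
\[ \mathbf{p}^-_2 \ = \ 2 \mathbf{h}^+_2 - \mathbf{h}^+_1
   \mathbf{h}^+_1 - 2 \mathbf{h}^-_2 + \mathbf{h}^-_1 \mathbf{h}^-_1. \]
Write $[u]$ for extraction of the coefficient of the monomial $u$. The
single operation $2[x_1^2] - [x_1 x_2] - 2[y_1^2] + [y_1 y_2]$
therefore sends $\ch(\chi)$ to $\chi(\gamma)$ and $F_\sigma$ to
$\wei_\gamma(\sigma)$. For instance, $\sigma = (\{2\}, (-,-))$ has
$F_\sigma = h_2(y)$ and weight $-2 + 1 = -1$.
\end{example}

\section{Irreducible characters and the weight matrix}
\label{sec:app}

This section recovers the two theorems on which the proof
in~\cite{AAER17} rests, as well as the criterion of Schur-positivity
derived there. Nothing in it was used above.

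\subsection{Bitableaux}
\label{subsec:tab}

Let $\lambda, \mu$ be partitions of total size $n$. The set
$\SYT(\lambda, \mu)$ consists of the pairs $Q = (Q^+, Q^-)$ of
tableaux of shapes $\lambda$ and $\mu$, increasing along rows and
columns, which together contain each element of $[n]$ once. In
$\sDes(Q) = (S, \veps)$, the sign $\veps_j$ is that of the tableau
containing $j$. An index $j < n$ lies in $S$ if $j+1$ is in the other
tableau, or in a lower row of the same tableau.

\begin{corollary}[{\cite[Theorem~4.1]{AAER17}}] \label{cor:irr}
The set $\SYT(\lambda, \mu)$ is fine for $\chi^{\lambda,\mu}$.
\end{corollary}
\begin{proof}
We use standardization, as in \cite[Proposition~4.2]{AAER17}; compare
\cite[Theorem~7.19.7]{StaEC2}. The product $s_\lambda(x) s_\mu(y)$
enumerates the pairs of semistandard tableaux of shapes $\lambda$ and
$\mu$, filled with $x$ and $y$ variables respectively. Number the cells
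of such a pair in increasing order of their entries, taking equal
entries from left to right. This produces some $Q \in \SYT(\lambda,
\mu)$. The pairs which produce a given $Q$ are those obtained by
writing $z_j$ in cell $j$, where $z_1 \le \cdots \le z_n$ is one of the
sequences in (\ref{eq:F}) for $\sigma = \sDes(Q)$. Hence $s_\lambda(x)
s_\mu(y) = \sum_Q F_{\sDes(Q)}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}[{\cite[Corollary~3.7]{AAER17}}] \label{cor:pos}
Given $\bB$ as in Theorem~\ref{thm:main} and nonnegative integers
$a_{\lambda,\mu}$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\bB$ is fine for $\sum a_{\lambda,\mu} \chi^{\lambda,\mu}$;
\item $\sum_{b \in \bB} F_{\sDes(b)} = \sum a_{\lambda,\mu}
s_\lambda(x) s_\mu(y)$;
\item $\sDes$ has the same distribution on $\bB$ as on the disjoint
union $\bB'$ of $a_{\lambda,\mu}$ copies of each $\SYT(\lambda, \mu)$.
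\end{enumerate}
\end{corollary}
\begin{proof}
The first two conditions are equivalent by Theorem~\ref{thm:main}. By
Corollary~\ref{cor:irr}, $\bB'$ is fine for the character in (i). So
(iii) implies (i), and the last assertion of Theorem~\ref{thm:main}
gives the converse.
\end{proof}

\subsection{The determinant}
\label{subsec:det}

Let $A_n = (\wei_\gamma(\sigma))$, with rows indexed by $\Comp^B(n)$
and columns by $\Sigma^B(n)$, and let $k(\gamma)$ be the number of
parts of $\gamma$.

\begin{corollary}[{\cite[Theorem~4.5]{AAER17}}] \label{cor:det}
We have
\[ |\det(A_n)| \ = \prod_{\gamma \in \Comp^B(n)} 2^{k(\gamma)/2} \,
   \gamma_1 \gamma_2 \cdots \gamma_{k(\gamma)}. \]
\end{corollary}
\begin{proof}
The rows of $A_n$ are the functions $P_\gamma$. We reach them in three
steps, listing signed compositions, and the corresponding signed sets,
by number of parts. First, the matrix $(H_\gamma(\sigma))$ is
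unitriangular, by the proof of Lemma~\ref{lem:dict}~(b).

Second, Lemma~\ref{lem:newton} and induction show that $\Psi^\eta_m - m
H^\eta_m$ is a linear combination of products of at least two factors
$H^\eta_j$ with $j \ge 1$. The matrix expressing the $\Psi_\gamma$ in
terms of the $H_\gamma$ is therefore triangular, with diagonal entries
$\gamma_1 \cdots \gamma_{k(\gamma)}$.

Third, fix the sizes of $k$ parts and let their signs vary. The $2^k$
functions $P_\gamma$ are obtained from the $2^k$ functions
$\Psi_\gamma$ by the $k$th Kronecker power of
$\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$.
The rows of this matrix are orthogonal and have length $2^{k/2}$, so
each $\gamma$ contributes a factor $2^{k/2}$ to the absolute value of
the determinant.
\end{proof}

\section{Remarks}
\label{sec:rem}

If only the sign $+$ is allowed and one takes $P_m = \Psi_m$ and $p_m =
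\psi_m$, then Section~\ref{sec:proof} proves the corresponding theorem
for $\mathfrak{S}_n$ \cite[Theorem~3.2]{AAER17}, which is implicit
in~\cite{AR15}. Corollary~\ref{cor:irr} then becomes Roichman's rule.

In passing from the $\boldsymbol{\psi}^\pm_m$ to the
$\mathbf{p}^\pm_m$, we used only that the character table of the group
of order two is invertible. The argument therefore applies to $G \wr
\mathfrak{S}_n$ for any finite group $G$. The signs of variables and of
signed sets are replaced by the irreducible characters $\theta$ of $G$,
and the signs in a cycle type by its conjugacy classes $c$. The
variables are ordered first by subscript and then by a fixed order of
the characters, and $F_\sigma$ is defined by (\ref{eq:F}). One sets
\[ p^c_m = \sum_\theta \theta(c) \, \psi^\theta_m, \qquad
   P^c_m = \sum_\theta \theta(c) \, \Psi^\theta_m, \qquad
   \wei_\gamma = P_\gamma. \]
If $\ch$ is the linear map which sends each irreducible character to
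the corresponding product of Schur functions, then (\ref{eq:value}) is
the Frobenius formula for $G \wr \mathfrak{S}_n$ \cite[Chapter~I,
Appendix~B]{Mac95}, and the rest of the proof is unchanged. For cyclic
$G$, colored versions of results of~\cite{AAER17} have been developed
by Moustakas~\cite{MouTh, Mou23}, and no priority is claimed here for
the colored statement.

\end{document}
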